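\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\1{\mathbf 1}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\g{\mathbf g}
\def\u{\mathbf u}
\def\b{\mathbf b}
\def\L{\mathcal L}
\def\Ec{\mathcal E}
\def\pa{\mathrm{pa}}
\def\TV{\mathrm{TV}}
\def\Cov{\mathrm{Cov}}

\begin{document}
\title{The Exact Threshold for Detecting Weak Hierarchically-Structured Patterns in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An activation pattern, generated at the leaves of a tree by a latent Ising model, is observed in Gaussian noise. Singh, Nowak and Calderbank gave a sufficient condition for detecting it when the tree is regular and the interaction strength grows linearly with the level. We give a necessary and sufficient condition for every tree and all nonnegative interaction strengths. First, we show that the optimal error is governed by one number, the $L^1$ norm of a score statistic. Reliable detection is possible exactly when this number diverges, and all tests are powerless exactly when it vanishes. Second, we give an explicit form of the criterion for sparse activations on arbitrary trees, and for arbitrary level-dependent interactions on regular trees. Third, in the original model we determine the threshold down to the width of its critical window. Except at one endpoint of the parameter range, it is polynomially smaller than the earlier bound. A linear-time test that knows only the tree and the noise level attains it to first order.
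\end{abstract}

\section{Introduction}
Each of the $p$ nodes of a network reports a measurement
$$
y_i=\mu x_i+\epsilon_i,\qquad i=1,\dots,p,
$$
where $\x\in\{0,1\}^p$ is a hidden pattern and the $\epsilon_i$ are independent $\mathcal N(0,\sigma^2)$ variables. We ask how large $\mu$ must be before $\y$ can be told apart from pure noise. The nodes are the leaves of a known tree, and $\x$ is the restriction to the leaves of an Ising model on that tree. Activations therefore come in nested groups of many sizes, and an active group may contain inactive subgroups.

This model was proposed by Singh, Nowak and Calderbank \cite{SNC}. They took a regular tree and a family of interaction strengths with two parameters $0<\alpha<\beta\le1$, recalled in Section~\ref{sec:snc}. Their main result \cite[Theorem 3]{SNC} is that the largest unbalanced Haar coefficient of $\y$ detects the pattern when
\begin{equation}\label{eq:snc}
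\mu>c\,p^{-(\beta-\alpha)/2}\sqrt{2\sigma^2\log p}.
\end{equation}
They gave no lower bound.

For independent activations the problem is well understood. The boundary is due to Ingster \cite{Ingster}, and higher criticism attains it adaptively \cite{DJ}. Ditzhaus and Janssen \cite{DiJ} give necessary and sufficient conditions for independent, non-identically distributed coordinates, and \cite{AKVZ} characterizes the total variation distance between product measures up to constants. These results rely on a product structure that is absent here.

For structured patterns, \cite{ACD,ABDL} study the detection of one set from a given class. Spanning tree wavelets \cite{SKS} extend the Haar approach to general graphs, and on several graph families they are optimal up to logarithmic factors for patterns with a small cut. The work closest to ours is that of Kou and Walther \cite{KW}. They find the first-order boundary for polynomially many disjoint blocks of a common polynomial length, and attain it with structured versions of higher criticism. For a general prior, Abdalla, Paouris and Vershynin \cite{APV} prove a second-moment lower bound, which is tight up to a constant factor in the signal strength under a regularity condition. To our knowledge, no necessary and sufficient condition was known for the latent Ising model.

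We make three contributions. The first is such a condition, with no assumption on the tree or on the nonnegative interaction strengths (Theorem~\ref{thm:main}). Both directions hold at the same value of $\mu$, so no constant is lost in the threshold. The second is an explicit form of the condition (Theorem~\ref{thm:explicit}). The third is the solution of the model of \cite{SNC} over its whole range (Theorems~\ref{thm:snc} and~\ref{thm:adapt}). For $\beta<1$ the threshold has order
\begin{equation}\label{eq:rates}
\sigma\,p^{-(1/2-\alpha)}\quad(\beta\le\tfrac12),\qquad\qquad
\sigma\,p^{-(\beta-\alpha)/(2\beta)}\sqrt{\log p}\quad(\beta>\tfrac12).
\end{equation}
In both cases it is below \eqref{eq:snc} by a power of $p$.

Section~\ref{sec:model} introduces the model, the score statistic and our main tool. Section~\ref{sec:thr} states the thresholds, and Section~\ref{sec:adapt} treats unknown parameters. All proofs are in the Appendix.

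\section{Hierarchical Patterns and their Score}\label{sec:model}
We rescale so that $\sigma=1$. Throughout, $\g$ is a standard Gaussian vector in $\R^p$ and $\zeta$ is a standard Gaussian variable, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. Vectors are compared coordinatewise, and ``increasing'' is meant in the weak sense.

\subsection{A Generative Model on an Arbitrary Tree}
Fix a finite tree with root $o$ and $p$ leaves. Let $V$ be the set of non-root vertices, $\pa(v)$ the parent of $v$, and $\L_v$ the set of leaves at or below $v$. For $w,v\in V$ we write $w\preceq v$ if $w$ is $v$ or an ancestor of $v$. The edge above $v$ has an interaction strength $\gamma_v\in[0,\infty]$. We set $z_o=0$ and draw $\z\in\{0,1\}^V$ with probability proportional to $\exp(\sum_v\gamma_v\1\{z_v=z_{\pa(v)}\})$. Equivalently, the events $z_v\ne z_{\pa(v)}$ are independent and have probabilities
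$$
q_v=\frac1{1+e^{\gamma_v}}\in[0,1/2].
$$
The pattern $\x$ is the restriction of $\z$ to the leaves. A free root is covered too: attach a new root above it by an edge of strength $0$.

We test $H_0:\y=\g$ against $H_1:\y=\g+\mu\x$. The smallest possible sum of the false alarm and miss probabilities is
$$
R^*=1-\TV(\g,\g+\mu\x),
$$
where $\TV$ is the total variation distance between the laws. By Markov's inequality, if $R^*\to0$ then the miss probability conditioned on $\x$ tends to zero in probability. This is the form of guarantee used in \cite{SNC}.

\subsection{The Score Statistic}
Define, from the leaves upwards,
$$
\Lambda_i=e^{\mu y_i-\mu^2/2}\ \text{ for a leaf } i,\qquad
\Lambda_v=\prod_{w:\,\pa(w)=v}\big(q_w+(1-q_w)\Lambda_w\big)\ \text{ otherwise},
$$
and put
$$
F(\y)=\sum_{v\in V}q_v(\Lambda_v-1),\qquad D=\tfrac12\,\E|F(\g)|.
$$
Computing $F$ takes time linear in the size of the tree.

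To interpret $F$, grow a random \emph{cluster} $K_v$ from a \emph{seed} at $v$: include $v$, and include each child $w$ of an included vertex independently with probability $1-q_w$. Let $\1_{K_v}\in\{0,1\}^p$ indicate the leaves in the cluster. Then $\Lambda_v$ is the likelihood ratio for the signal $\mu\1_{K_v}$. Thus $F$ is the score at $H_0$ for the rate at which activations start, and it ignores all interaction between different activations.

\subsection{Superpositions of Patterns}
Our main tool does not involve trees. For $\u\in[0,\infty)^p$ let $e_\u(\y)=\exp(\langle\u,\y\rangle-\|\u\|^2/2)$. For a finite, finitely supported measure $\nu$ on $[0,\infty)^p$, define
$$
F_\nu=\int(e_\u-1)\,d\nu(\u),\qquad D(\nu)=\tfrac12\E|F_\nu(\g)|=\E F_\nu(\g)_+ .
$$
Let $X_\nu$ be the sum of the points of a Poisson process with intensity $\nu$, independent of $\g$, and let $R_\nu=1-\TV(\g,\g+X_\nu)$.

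\begin{prop}\label{prop:poisson}
Suppose $D(\nu)>0$, and let $M_a$ be the upper $a$-quantile of $F_\nu(\g)$. Then
\begin{itemize}
\item[(a)] $1-R_\nu\le D(\nu)$;
\item[(b)] $R_\nu\ge\Phi(-\sqrt{2\pi}\,D(\nu))$;
\item[(c)] $\P\big(F_\nu(\g+X_\nu)\le M_a\big)\le(1-a)\exp(-\pi a^2D(\nu))$ for $0<a\le1/2$.
\end{itemize}
\end{prop}

Part (c) is the key point. The quantity $D(\nu)$ only measures the initial rate at which the two hypotheses separate as patterns are added to the noise. Harris's inequality shows that, for nonnegative patterns, the miss probability keeps falling at an exponential rate.

\section{Threshold of Detectability}\label{sec:thr}
\subsection{Arbitrary Trees and Interactions}
\begin{thm}\label{thm:main}
There is a universal constant $C$ such that, for every finite rooted tree, all $\gamma_v\in[0,\infty]$ and every $\mu>0$,
$$
10^{-5}\min(D,1)\le 1-R^*\le 2D,\qquad\qquad \Phi(-4D)\le R^*\le C D^{-1/9}.
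$$
The first and last bounds are achieved by tests that reject for large $F$. Consequently, along any sequence of trees, interactions and signal strengths,
$$
R^*\to0\iff D\to\infty,\qquad\qquad R^*\to1\iff D\to0.
$$
\end{thm}

The degrees may be unbounded, the tree may be unbalanced, and the pattern may be sparse in one part of the network and dense in another. We do not claim that the constants or the exponent $1/9$ are best possible.

\subsection{An Explicit Criterion}
Because $F$ is a sum over vertices, $D$ can be estimated one scale at a time. Let $\theta_v=\mu\sqrt{|\L_v|}$. Call $v$ \emph{light} if $\theta_v<1$, and \emph{heavy of class} $j\in\{0,1,\dots\}$ if $2^j\le\theta_v^2<2^{j+1}$. A vertex has at most one child in its own class. Each class therefore splits into maximal downward paths, which we call \emph{chains}, and different chains of one class have disjoint sets of leaves below them. With $\psi(x)=\min(x^2,|x|)$ and $B$ a standard Brownian motion, put
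$$
A=\mu^2\sum_{i=1}^p\min\Big(1,\sum_{v\preceq i,\ v\text{ light}}q_v\Big)^2,\qquad
\eta_P=\E\,\psi\Big(\sum_{v\in P}q_v\,e^{B(\theta_v^2)-\theta_v^2/2}\Big),\qquad
\Ec=A+\sum_{\text{chains }P}\eta_P .
$$
If $P$ is a single vertex with parameters $q>0$ and $\theta$, then $\eta_P$ equals
\begin{equation}\label{eq:eta}
\eta(q,\theta)=q^2e^{\theta^2}\Phi(u-\theta)+q\,\bar\Phi(u),\qquad u=\frac{\log(1/q)}{\theta}-\frac\theta2 .
\end{equation}
We set $\eta(0,\theta)=0$. Finally let $h=\max_i\sum_{v\preceq i}q_v$. Note that $h\to0$ if and only if $\max_i\P(x_i=1)\to0$.

\begin{thm}\label{thm:explicit}
Consider a sequence of models in which either
\begin{itemize}
\item[(i)] the trees and interactions are arbitrary and $h\to0$, or
\item[(ii)] the trees are complete $d$-ary trees with $d\ge2$, and $\gamma_v$ is an arbitrary function of the level of $v$.
\end{itemize}
Then $R^*\to0$ if and only if $\Ec\to\infty$, and $R^*\to1$ if and only if $\Ec\to0$.
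\end{thm}

In case (ii) every chain is a single vertex. If the depth is $L$ and $\theta_\ell=\mu d^{(L-\ell)/2}$, the criterion reads
\begin{equation}\label{eq:regular}
\Ec=\mu^2p\,\min\Big(1,\sum_{\ell:\,\theta_\ell<1}q_\ell\Big)^2+\sum_{\ell:\,\theta_\ell\ge1}d^\ell\,\eta(q_\ell,\theta_\ell).
\end{equation}
The light levels reinforce one another, whereas the heavy levels contribute as if they were independent experiments. For a tree of depth one we recover a criterion of the type found in \cite{DiJ}. When neither (i) nor (ii) holds, Theorem~\ref{thm:main} still applies, but we do not have an explicit form for it.

\subsection{Interactions that Grow with the Level}\label{sec:snc}
We now specialize to the model of \cite{SNC}. Fix $d\ge2$ and $0<\alpha<\beta\le1$, and take the complete $d$-ary tree of depth $L\to\infty$, so that $p=d^L$. Let $\ell_0=\lceil\alpha L/\beta\rceil$, with $\gamma_\ell=\infty$ for $\ell<\ell_0$ and $\gamma_\ell=\ell\beta\log d$ for $\ell\ge\ell_0$. Write
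$$
n=d^{\ell_0}\asymp p^{\alpha/\beta},\qquad \theta=\mu\sqrt{p/n}.
$$

\begin{thm}\label{thm:snc}
In this model the following hold.
\begin{itemize}
\item[(a)] Let $\beta\le1/2$. Then $R^*\to0$ if and only if $\mu p^{1/2-\alpha}\to\infty$, and $R^*\to1$ if and only if $\mu p^{1/2-\alpha}\to0$.
\item[(b)] Let $1/2<\beta<1$, $b=\sqrt{1-\beta}$, and
$$
\theta_*^2=\begin{cases}(2\beta-1)\log n,&\beta\le3/4,\\[2pt]
(1-b)^2\big(2\log n+b^{-1}\log\log n\big),&\beta>3/4.\end{cases}
$$
Then $R^*\to0$ if and only if $\theta^2-\theta_*^2\to\infty$, and $R^*\to1$ if and only if $\theta^2-\theta_*^2\to-\infty$.
\item[(c)] Let $\beta=1$. Then $R^*\to0$ if and only if $\theta^2/\log n\to\infty$, and $R^*\to1$ if and only if $\theta-\sqrt{2\log n}\to-\infty$.
\end{itemize}
\end{thm}

Parts (a) and (b) give \eqref{eq:rates}. The leading constant in (b) is Ingster's constant for $n$ independent blocks, in agreement with the block boundary of \cite{KW}. The theorem shows that the finer levels and the inactive subgroups move $\theta_*^2$ by at most a bounded amount. At $\beta=1$ the order of \eqref{eq:snc} is correct, but each level contains only $O(1)$ flips, and no fixed constant $c$ drives the overall error to zero.

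\section{Detecting with Unknown Parameters}\label{sec:adapt}
The statistic $F$ depends on $\mu$ and on the interactions, whereas the Haar test of \cite{SNC} does not. In the model of Section~\ref{sec:snc} this dependence can be removed by a counting test, which is a tree version of the structured higher criticism of \cite{KW}.

Let $Z_v=|\L_v|^{-1/2}\sum_{i\in\L_v}y_i$. For $1\le\ell\le L$ and $1\le k\le\lceil4\log p\rceil$, let $N_{\ell,k}$ be the number of vertices at level $\ell$ with $Z_v>\sqrt k$, and let $m_{\ell,k}=d^\ell\bar\Phi(\sqrt k)$. Let $J$ be the number of pairs $(\ell,k)$. Given $a\in(0,1)$, reject $H_0$ if
\begin{equation}\label{eq:test}
Z_o>\bar\Phi^{-1}(a/2)\qquad\text{or}\qquad N_{\ell,k}>m_{\ell,k}+\sqrt{2Jm_{\ell,k}/a}\ \text{ for some }(\ell,k).
\end{equation}
This takes $O(p)$ operations.

\begin{thm}\label{thm:adapt}
The test \eqref{eq:test} has false alarm probability at most $a$. For fixed $a$, its miss probability tends to zero in cases (a) and (c) of Theorem~\ref{thm:snc} whenever $R^*\to0$, and in case (b) whenever $\theta\ge(1+\varepsilon)\theta_*$ for a fixed $\varepsilon>0$.
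\end{thm}

The test still uses the tree. We do not address the problem of learning the tree from data.

\section*{Appendix}
Except in the proofs of Theorems~\ref{thm:snc} and~\ref{thm:adapt}, $c$ and $C$ denote positive universal constants. We use three classical inequalities.
\begin{itemize}
\item \emph{Harris} \cite{Harris}. Two increasing, square-integrable functions of independent real random variables have nonnegative covariance.
\item \emph{Ehrhard} \cite{Ehrhard}. The map $B\mapsto\Phi^{-1}(\P(\g\in B))$ is concave under Minkowski averages of convex sets.
\item \emph{Khintchine} \cite{Szarek}. For independent uniform signs, $\E|\sum_j\varepsilon_ja_j|\ge(\sum_ja_j^2/2)^{1/2}$.
\end{itemize}

\subsection*{Two Lemmas}
For bounded measurable $\chi$, a Gaussian change of measure gives
\begin{equation}\label{eq:shift}
\E[F_\nu(\g)\chi(\g)]=\int\E[\chi(\g+\u)-\chi(\g)]\,d\nu(\u).
\end{equation}

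\begin{lemma}\label{lem:mono}
(a) If $0\le U\le U'$ are random vectors independent of $\g$, then $\TV(\g,\g+U)\le\TV(\g,\g+U')$. In particular, $R^*$ is decreasing in $\mu$.

(b) $D(\nu)$ is positively homogeneous and subadditive in $\nu$. It does not decrease when mass is added to $\nu$ or moved to larger vectors.

(c) If $\nu$ is supported in the unit ball and $\b=\int\u\,d\nu(\u)$, then $\|\b\|/3\le D(\nu)\le\|\b\|$.
\end{lemma}
\begin{proof}
(a) The likelihood ratio $\E e_U(\y)$ is increasing in $\y$. So the first distance is attained on an increasing set $B$, and $\P(\g+U\in B)\le\P(\g+U'\in B)$.

(b) The set $\{F_\nu>0\}$ is increasing. By \eqref{eq:shift},
$$
D(\nu)=\max_{B\text{ increasing}}\int\big[\P(\g+\u\in B)-\P(\g\in B)\big]\,d\nu(\u),
$$
and the integrand is nonnegative and increasing in $\u$.

(c) For the lower bound take $B=\{\y:\langle\b,\y\rangle>0\}$ and use $\Phi(x)-\frac12\ge x/3$ on $[0,1]$. For the upper bound, $\E F_\nu(\g)^2=\iint(e^{\langle\u,\u'\rangle}-1)\,d\nu\,d\nu\le2\|\b\|^2$.
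\end{proof}

\begin{lemma}\label{lem:thin}
Let $\nu=\sum_{v\in V}\nu_v$, and write $\nu_S=\sum_{v\in S}\nu_v$. If $S\subset V$ is any random set with $\P(v\in S)\le\delta\le1$ for all $v$, then $\E D(\nu_S)\le11\sqrt\delta\,D(\nu)$.
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Let $k=\lfloor1/\delta\rfloor\ge1/(2\delta)$, take independent copies $S_1,\dots,S_k$ of $S$, and put $S_j'=S_j\setminus\bigcup_{i\ne j}S_i$. Given $S_j$, each of its elements lies in $S_j'$ with probability at least $(1-1/k)^{k-1}\ge1/e$. Since $D$ is convex and monotone, Jensen's inequality gives $\E D(\nu_{S_j'})\ge e^{-1}\E D(\nu_S)$.

Now fix the disjoint sets $S_j'$ and let $F_j=F_{\nu_{S_j'}}(\g)$. For any choice of signs, collecting the positive and the negative terms and using monotonicity gives $\E|\sum_j\varepsilon_jF_j|\le4D(\nu)$. Averaging over the signs, by the Khintchine and Cauchy--Schwarz inequalities,
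$$
4D(\nu)\ge(2k)^{-1/2}\sum_j\E|F_j|=2(2k)^{-1/2}\sum_jD(\nu_{S_j'}).
$$
Hence $\E D(\nu_S)\le2e\sqrt{2/k}\,D(\nu)\le4e\sqrt\delta\,D(\nu)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:poisson}}
In this proof $F=F_\nu$ and $D=D(\nu)$. Let $\chi:\R^p\to[0,1]$ be the acceptance probability of a test. Put
$$
\chi_t(\y)=\E\chi(\y+X_{t\nu}),\qquad m(t)=\E\chi_t(\g).
$$
Then $1-m(0)$ is the false alarm probability and $m(1)$ is the miss probability. Differentiating in the Poisson intensity and applying \eqref{eq:shift},
\begin{equation}\label{eq:ode}
m'(t)=\int\E[\chi_t(\g+\u)-\chi_t(\g)]\,d\nu(\u)=\E[F(\g)\chi_t(\g)].
\end{equation}
Since $\E F(\g)=0$ and $0\le\chi_t\le1$, we have $|m'|\le D$. This proves (a).

The function $F$ is convex, increasing, analytic and nonconstant, so $F(\g)$ has no atoms. Let $f(s)$ be its $\Phi(s)$-quantile, so that $F(\g)$ has the law of $f(\zeta)$. Ehrhard's inequality, applied to the sublevel sets of $F$, shows that $f$ is convex. This use of the inequality is standard; see \cite{PV}.

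(b) Let $k=-\sqrt{2\pi}\int_{-\infty}^0f\varphi$, so that $k\le\sqrt{2\pi}D$. The convex function $f_1(r)=f(r)-kr$ has zero Gaussian integral over each of the two half-lines. Therefore $f_1(0)\le0$, since otherwise $f_1$ would be positive on one of them. So $\{f_1\le0\}$ is an interval containing $0$, and it follows that $\int_{-\infty}^sf_1\varphi\ge0$ for all $s\le0$.

Among functions with values in $[0,1]$ and a given mean, the right side of \eqref{eq:ode} is minimized by the indicator of a sublevel set of $F$. Thus, whenever $m(t)=\Phi(s)$ with $s\le0$,
$$
m'(t)\ge\int_{-\infty}^sf\varphi\ge-k\varphi(s),\qquad\text{that is,}\qquad \frac{d}{dt}\Phi^{-1}(m(t))\ge-\sqrt{2\pi}D .
$$
If $m(0)\ge1/2$, then $m$ stays positive and $m(1)\ge\Phi(-\sqrt{2\pi}D)$. If $m(0)<1/2$, the false alarm probability alone exceeds this bound.

(c) Take $\chi=\1\{F\le M\}$ with $M=M_a=f(s)$, where $\bar\Phi(s)=a$ and $s\ge0$. Because $F$ is increasing and $X_{t\nu}\ge0$, the function $\chi_t$ is decreasing and vanishes on $\{F>M\}$. By \eqref{eq:ode} and Harris's inequality, with all functions evaluated at $\g$,
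$$
m'(t)=\E[\min(F,M)\chi_t]\le\E[\min(F,M)]\,m(t)=-\E(F-M)_+\;m(t).
$$
Hence $m(1)\le(1-a)\exp(-\E(F-M)_+)$.

It remains to bound $\E(F-M)_+=\int_s^\infty f'\bar\Phi$ from below. Jensen's inequality gives $f(0)\le0$, so $D\le\int_0^\infty f'\bar\Phi$. As $f'$ is nonnegative and increasing,
$$
\int_s^\infty f'\bar\Phi\ \ge\ D\,\frac{\int_s^\infty\bar\Phi}{\int_0^\infty\bar\Phi}
\ =\ \sqrt{2\pi}\,D\int_s^\infty\bar\Phi\ \ge\ 2\pi D\int_s^\infty\bar\Phi\varphi\ =\ \pi a^2D.\qed
$$

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\nu_v$ be $q_v$ times the law of $\mu\1_{K_v}$, and let $\nu=\sum_v\nu_v$. Then $F=F_\nu$ and $D=D(\nu)$. If $D=0$ then all $q_v$ vanish and there is nothing to prove, so assume $D>0$. We realize $X_{t\nu}$ as follows. Seeds arrive at each vertex $v$ at rate $q_v$ during $[0,t]$, each seed grows an independent cluster, and the vectors $\mu\1_K$ of all these clusters are added.

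We use the following coupling principle. Suppose a binary field $\z'$ with $z'_o=0$ is revealed from the root downwards. Suppose the conditional probability of $z'_v=1$, given the past, is at most $1-q_v$ when $z'_{\pa(v)}=1$ and at most $q_v$ when $z'_{\pa(v)}=0$. Since $q_v\le1-q_v$, we can couple vertex by vertex so that $\z'\le\z$. The same holds with all comparisons between $\z'$ and $\z$ reversed.

\emph{Impossibility.} Take $t_1=2\log2$, so that $1-e^{-t_1q}\ge q$ for $q\in[0,1/2]$. A vertex $v$ belongs to some cluster with conditional probability at least $q_v$ in all cases, and at least $1-q_v$ if its parent does. So we can couple with $\mu\x\le X_{t_1\nu}$. Lemma~\ref{lem:mono}(a) and Proposition~\ref{prop:poisson}(a,b) give
$$
1-R^*\le t_1D\le2D,\qquad R^*\ge\Phi(-\sqrt{2\pi}\,t_1D)\ge\Phi(-4D).
$$

\emph{Detection.} Take $t\le2/3$. Going down from the root, \emph{keep} the earliest seed at $v$ if $\pa(v)$ is not in the cluster of a kept seed, and discard all other seeds. The kept clusters are disjoint. Let $\z'$ be the indicator of their union, and let $\x'$ be its restriction to the leaves. The two transition probabilities of $\z'$ are $1-q_v$ and $1-e^{-tq_v}\le q_v$. Hence $\x'\le\x$ in a suitable coupling.

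Write $X_{t\nu}=\mu\x'+W$, where $W$ comes from the discarded seeds. Let $S=\{v:z'_v=1\text{ or }z'_{\pa(v)}=1\}$, and condition on $\z'$ and on the arrival times of the kept seeds. There are no seeds outside $S$. At a vertex of $S$, the discarded seeds are either all the arrivals or all the arrivals after the first, and neither they nor their clusters have been inspected. So $W$ is conditionally a Poisson superposition with intensity at most $t\nu_S$.

For any $v$, the expected number of clusters containing $v$ is the telescoping sum
\begin{equation}\label{eq:tele}
t\sum_{w\preceq v}q_w\prod_{w\prec w'\preceq v}(1-q_{w'})=t\Big(1-\prod_{w\preceq v}(1-q_w)\Big)\le t.
\end{equation}
If $v\in S$, then $\pa(v)$ lies in a cluster or $v$ carries a seed. Thus $\P(v\in S)\le3t/2$. Applying Proposition~\ref{prop:poisson}(a) conditionally, and then Lemma~\ref{lem:thin},
$$
\TV(\g+\mu\x',\g+X_{t\nu})\le t\,\E D(\nu_S)\le14\,t^{3/2}D.
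$$
The statistic $F$ is increasing and $F_{t\nu}=tF$. So Proposition~\ref{prop:poisson}(c) shows that the level-$a$ test $\{F>M_a\}$ has miss probability
$$
\P\big(F(\g+\mu\x)\le M_a\big)\le(1-a)e^{-\pi a^2tD}+14\,t^{3/2}D .
$$
The choice $a=1/2$, $t=10^{-4}\min(1,1/D)$ gives
$$
1-R^*\ge\tfrac12(1-e^{-\pi tD/4})-14t^{3/2}D\ge(0.25-0.14)\,tD\ge10^{-5}\min(D,1).
$$
For $D\ge2^9$, the choice $a=D^{-1/9}$, $t=D^{-3/4}$ gives
$$
R^*\le D^{-1/9}+e^{-\pi D^{1/36}}+14D^{-1/8}\le CD^{-1/9}.
$$
For smaller $D$ this bound is trivial once $C\ge2$.\qed

\subsection*{Proof of Theorem~\ref{thm:explicit}}
Let $\bar\nu_v$ be the mass $q_v$ placed at $\mu\1_{\L_v}$, let $\bar\nu=\sum_v\bar\nu_v$, and let $\bar D=D(\bar\nu)$. By Lemma~\ref{lem:mono}(b), $D\le\bar D$. For a chain $P$ put
$$
q_P=\sum_{v\in P}q_v,\qquad Y_P=\sum_{v\in P}q_v\,e_{\mu\1_{\L_v}}(\g).
$$
The sets $\L_v$, $v\in P$, are nested, so $\eta_P=\E\psi(Y_P)$. Also $\eta_P\le\E Y_P=q_P$. Write $G=\sum_P\eta_P$.

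In case (ii), and eventually in case (i), all chains have $q_P\le1$. Steps 1--3 show that under this condition
\begin{equation}\label{eq:sandwich}
D\le C(\Ec+\sqrt{\Ec}),\qquad \bar D\ge c\min(\Ec,\sqrt{\Ec}).
\end{equation}

\emph{Step 1: light vertices.} The measure $\nu_{\rm light}=\sum_{v\text{ light}}\nu_v$ is supported in the unit ball. Descendants of light vertices are light. So, as in \eqref{eq:tele}, the $i$th coordinate of $\int\u\,d\nu_{\rm light}$ is $\mu(1-\prod(1-q_v))$, where the product is over light $v\preceq i$. Lemma~\ref{lem:mono}(c) gives
$$
\sqrt A/5\le D(\nu_{\rm light})\le\sqrt A .
$$

\emph{Step 2: heavy vertices, upper bound.} Let $T_P=\min(Y_P,1)$. Then $\E T_P^2\le\eta_P$ and $\E(Y_P-T_P)\le\eta_P$, so $q_P\le\sqrt{\eta_P}+\eta_P\le2\sqrt{\eta_P}$. Moreover
\begin{equation}\label{eq:split}
\E\Big|\sum_P(Y_P-q_P)\Big|\le2G+\Big(\mathrm{Var}\sum_PT_P\Big)^{1/2}.
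\end{equation}
Let $P$ have class $j$ and lowest vertex $v$, and let $B_P$ be the event $|\L_v|^{-1/2}\sum_{i\in\L_v}g_i>\theta_v/2$. A change of measure gives
\begin{equation}\label{eq:BP}
\P(B_P)=\bar\Phi(\theta_v/2),\qquad \E[Y_P\1_{B_P^c}]=q_P\bar\Phi(\theta_v/2).
\end{equation}
Since $\bar\Phi(\theta_v/2)\le e^{-2^j/8}$, using Cauchy--Schwarz on $B_P$ we obtain $\E T_P\le3\sqrt{\eta_P}\,e^{-2^{j-4}}$.

Now let $P'$ be a chain of class $j-k$, with $k\ge1$. The variables $T_P$ and $T_{P'}$ are independent unless the leaves below $P'$ are contained in those below $P$. The function $Y_{P'}-T_{P'}$ is increasing, and shifting $\g$ by $\mu\1_{\L_w}$ multiplies $T_P$ by at most $e^{\theta_w^2}$. So Harris's inequality and \eqref{eq:shift} give
$$
\Cov(T_P,T_{P'})\le\Cov(T_P,Y_{P'})\le q_{P'}\,e^{2^{j-k+1}}\,\E T_P\le6\sqrt{\eta_P\eta_{P'}}\,\exp(2^{j-k+1}-2^{j-4}).
$$
For $k\ge6$ the exponent is at most $-2^{j-5}\le-2^{k-5}$. For $k\le5$ we use Cauchy--Schwarz instead. In all cases the covariance is at most $C\exp(-2^{k-5})\sqrt{\eta_P\eta_{P'}}$.

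For a given $k$, each $P$ has at most $2^{k+1}$ such chains $P'$ below it, and each $P'$ has at most one such $P$ above it. Different chains of the same class are independent. Therefore
$$
\mathrm{Var}\sum_PT_P\le G+C\sum_{k\ge1}2^{k}\exp(-2^{k-5})\,G\le CG.
$$
Together with \eqref{eq:split}, Step 1 and Lemma~\ref{lem:mono}(b), this proves the first half of \eqref{eq:sandwich}.

\emph{Step 3: heavy vertices, lower bound.} Let $F_P=Y_P-q_P$. By \eqref{eq:BP} and $\theta_v\ge1$,
$$
\E(F_P)_-=\E(F_P)_+\ge\E[F_P\1_{B_P}]\ge q_P/3.
$$
Since $(F_P)_-\le1$, it follows that $\E\psi(F_P)\ge q_P^2/9$. The inequality $\psi(x+x')\le4\psi(x)+4\psi(x')$ then gives $\eta_P\le40\,\E\psi(F_P)$.

Next we pass to independent copies $F_P'$ of the $F_P$, by a known comparison \cite{DDR}. If $U$ and $U'$ are increasing functions of independent Gaussians, Harris's inequality gives
$$
\E(U+U')_+=\int\P(U>r,\,U'>-r)\,dr\ge\int\P(U>r)\,\P(U'>-r)\,dr .
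$$
The right side is the value of $\E(U+U')_+$ for independent summands. Replace the $F_P$ one at a time by copies built from fresh Gaussians. Then symmetrization and Khintchine's inequality give
$$
\bar D\ge\E\Big(\sum_PF_P\Big)_+\ge\E\Big(\sum_PF'_P\Big)_+\ge c\,\E\sqrt Q,\qquad Q=\sum_P(F_P')^2 .
$$
Put $Q_P=Q-(F_P')^2$. Then $(F_P')^2/\sqrt Q\ge\psi(F_P')/(1+\sqrt{Q_P})$. Summing over $P$, and using independence and Jensen's inequality,
$$
\E\sqrt Q\ge\frac{G/40}{1+\E\sqrt Q}.
$$
Hence $\bar D\ge c\min(G,\sqrt G)$. With Step 1, this proves the second half of \eqref{eq:sandwich}.

The first half of \eqref{eq:sandwich} and Theorem~\ref{thm:main} already show that $\Ec\to0$ implies $R^*\to1$, and that $R^*\to0$ implies $\Ec\to\infty$. It remains to prove the two converses.

\emph{Step 4: case (i).} Assume $h\le1$. Realize $X_{\bar\nu}$ by seeds arriving during $[0,1]$, where a seed at $v$ now contributes $\mu\1_{\L_v}$. Keep the earliest seed at $v$ if no strict ancestor of $v$ has a seed. Let $S$ be the set of vertices at or below a kept seed, and let $\x^\circ$ indicate the leaves in $S$. Then $\P(v\in S)\le h$. As in the proof of Theorem~\ref{thm:main}, $X_{\bar\nu}-\mu\x^\circ$ is conditionally a Poisson superposition with intensity at most $\bar\nu_S$. Therefore
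$$
\TV(\g+X_{\bar\nu},\g+\mu\x^\circ)\le11\sqrt h\,\bar D .
$$
Now mark each $w\in S$ that carries no kept seed, independently with probability $q_w$. Let $z'_v=1$ if $v\in S$ and no $w\preceq v$ is marked, and let $\x'$ be the restriction of $\z'$ to the leaves. The coupling principle gives $\x'\le\x$.

Given $S$, the vector $W'=\mu(\x^\circ-\x')$ is nonnegative and at most the sum of $\mu\1_{\L_w}$ over the marked $w$. So it is stochastically dominated by $X_{t_1\bar\nu_S}$. By symmetry of $\g$, we have $\TV(\g,\g-W')=\TV(\g,\g+W')$. Lemma~\ref{lem:mono}(a), Proposition~\ref{prop:poisson}(a) and Lemma~\ref{lem:thin} now give
$$
\TV(\g+\mu\x^\circ,\g+\mu\x')\le11\,t_1\sqrt h\,\bar D.
$$
Applying Proposition~\ref{prop:poisson}(c) to the increasing statistic $F_{\bar\nu}$, we conclude that for $0<a\le1/2$,
\begin{equation}\label{eq:transfer}
R^*\le a+(1-a)e^{-\pi a^2D_0}+27\sqrt h\,D_0
\end{equation}
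with $D_0=\bar D$. In fact \eqref{eq:transfer} holds for every $D_0\in(0,\bar D]$. Indeed, $\bar D$ is continuous in $\mu$ and vanishes at $\mu=0$, and lowering $\mu$ can only increase $R^*$.

If $\Ec\to\infty$, then $\bar D\to\infty$ by \eqref{eq:sandwich}. In \eqref{eq:transfer} let $h\to0$, then $D_0\to\infty$, then $a\to0$. This gives $R^*\to0$. If $\Ec$ is bounded away from $0$ along a subsequence, then so is $\bar D$. Taking $a=1/2$ and a small fixed $D_0$ keeps $R^*$ away from $1$ along that subsequence. This proves case (i).

\emph{Step 5: case (ii).} Let $\omega_\ell=1-\prod_{k\ge\ell}(1-q_k)$. Retain in $\nu$ only the levels $k\ge\ell$, and lower $\mu$ to $\min(\mu,d^{(\ell-L)/2})$. The resulting measure is supported in the unit ball, so Lemma~\ref{lem:mono}(b,c) gives
\begin{equation}\label{eq:lin}
D\ge\tfrac13\,\omega_\ell\min(\mu\sqrt p,\,d^{\ell/2}).
\end{equation}
Also $\Ec\le2\mu^2p$ by \eqref{eq:regular}, because $\eta\le1/2$ and heavy levels have $d^\ell\le\mu^2p$.

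Suppose $R^*\to1$, so that $D\to0$. By \eqref{eq:lin} with $\ell=1$, every subsequence has a further subsequence along which $\mu^2p\to0$ or $\omega_1\to0$. In the first event $\Ec\to0$ directly. In the second, $h\to0$, and $\Ec\to0$ by case (i).

Finally suppose that $\Ec\to\infty$ but that $D$ is bounded along a subsequence. The levels with $d^k<\sqrt{\Ec}$ are eventually heavy, and they contribute at most $\sqrt{\Ec}$ to $\Ec$. Let $\ell$ be the first remaining level. Then \eqref{eq:lin} forces $\omega_\ell\to0$ along the subsequence. Setting $q_k=0$ for $k<\ell$ does not increase $D$, and it produces a model with $h\to0$ and $\Ec\to\infty$. By case (i) and Theorem~\ref{thm:main}, this model has $D\to\infty$, a contradiction. So $D\to\infty$ and $R^*\to0$.\qed

\subsection*{Proof of Theorem~\ref{thm:snc}}
Constants may now depend on $d,\alpha,\beta$. We evaluate \eqref{eq:regular}. Level $\ell_0+k$ has $n_k=nd^k$ vertices, flip probability $1/(1+n_k^\beta)$, and squared strength $\theta^2d^{-k}$. Let $\Ec_k$ be its term in the second sum of \eqref{eq:regular}, with $\Ec_k=0$ if the level is light. Write $q=1/(1+n^\beta)$.

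We have $A\le C\theta^2n^{1-2\beta}$, and $A\asymp\theta^2n^{1-2\beta}$ when $\theta<1$. Since $\psi(x)\le x^{1+\lambda}$ for $x\ge0$ and $\lambda\in[0,1]$,
\begin{equation}\label{eq:lam}
\Ec_k\le n_k^{1-\beta(1+\lambda)}\exp\big(\lambda(1+\lambda)\theta^2d^{-k}/2\big).
\end{equation}
In each case below we define a parameter $\Delta$ that increases with $\mu$. As $R^*$ is monotone in $\mu$, statements about the limits $\Delta\to\pm\infty$ need only be proved for $|\Delta|\le\frac12\log\log n$.

(a) Let $e^\Delta=\theta^2n^{1-2\beta}\asymp\mu^2p^{1-2\alpha}$. If $\theta<1$, then $\Ec=A\asymp e^\Delta$. In our range of $\Delta$, we can have $\theta\ge1$ for large $n$ only if $\beta=1/2$, and then $\theta^2=e^\Delta\le\sqrt{\log n}$. In that case $u\ge\theta$ in \eqref{eq:eta}, so $\Ec\ge\Ec_0\ge ce^{\theta^2}$. On the other hand, \eqref{eq:lam} with $\lambda=1$ shows that $\Ec$ is bounded when $\theta$ is bounded. Theorem~\ref{thm:explicit} gives the claim.

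(b) Let $\Delta=\theta^2-\theta_*^2$. Then $\theta^2=(2\rho+o(1))\log n$, where $\rho=\beta-1/2$ for $\beta\le3/4$ and $\rho=(1-b)^2$ for $\beta>3/4$. In particular $A\to0$. Take $\lambda=1$ in the first case and $\lambda=b/(1-b)$ in the second. In both cases
$$
\kappa:=\beta(1+\lambda)-1=\lambda(1+\lambda)\rho>0 .
$$
So \eqref{eq:lam} gives $\sum_{k\ge1}\Ec_k\le n^{\kappa/2+o(1)}\sum_{k\ge1}n_k^{-\kappa}\to0$. It remains to evaluate $\Ec_0=n\,\eta(q,\theta)$.

If $\beta\le3/4$, then $u-\theta=(\log(1/q)-\frac32\theta^2)/\theta\ge-o(1)$. By \eqref{eq:eta} and \eqref{eq:lam}, $\Ec_0\asymp nq^2e^{\theta^2}\asymp e^\Delta$.

If $\beta>3/4$, then $u\sim b\sqrt{2\log n}$ and $\theta-u\sim(1-2b)\sqrt{2\log n}$, and both tend to $+\infty$. The identity $qe^{\theta^2}\varphi(\theta-u)=\varphi(u)$ and Mills' ratio give
$$
\Ec_0\asymp n^{1-\beta}e^{-u^2/2}/\sqrt{\log n}.
$$
Expand $u^2=\log^2(1/q)/\theta^2-\log(1/q)+\theta^2/4$ in the variable $\theta^2$, around $2(1-b)^2\log n$. The increment is $O(\log\log n)$ and the second derivative is $O(1/\log n)$, so
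$$
\frac{u^2}2=b^2\log n-\frac{b}{2(1-b)^2}\big(\theta^2-2(1-b)^2\log n\big)+o(1).
$$
Since $b^2=1-\beta$, we get $\Ec_0\asymp\exp\big(b\Delta/(2(1-b)^2)\big)$. In both cases Theorem~\ref{thm:explicit} gives the claim.

(c) Here $\Ec_k\le1$ for every $k$. By \eqref{eq:lam} with $\lambda=1/2$, the levels with $\theta^2d^{-k}\le\frac54\log n$ contribute $o(1)$ in total. If $\theta^2/\log n$ is bounded, only boundedly many levels remain and $A\to0$, so $\Ec$ is bounded. If $\theta^2/\log n\to\infty$, then for each fixed $k$ the cutoff $u$ in \eqref{eq:eta} tends to $-\infty$, so $\Ec_k\to1$. Since $L-\ell_0\to\infty$, this gives $\Ec\to\infty$.

For the second assertion let $\Delta=\theta-\sqrt{2\log n}$. Then $A$ and all levels $k\ge1$ contribute $o(1)$, and at level $\ell_0$ we have $u=-\Delta+o(1)$. By the identity used in (b), the first term of \eqref{eq:eta} contributes at most $1/(\theta-u)\to0$. Hence $\Ec=\Phi(\Delta)+o(1)$, and the claim follows.\qed

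\subsection*{Proof of Theorem~\ref{thm:adapt}}
Under $H_0$, $N_{\ell,k}$ is binomial with mean $m_{\ell,k}$. Chebyshev's inequality and a union bound give false alarm probability at most $a$.

Under $H_1$ we have $h\asymp n^{-\beta}\to0$. Given that a vertex is active, the expected fraction of inactive leaves below it is at most $h$. Call a vertex at level $\ell_0$ \emph{good} if it is active and this fraction is at most $2h$. The subtrees at level $\ell_0$ are independent, and each of their roots is good with probability at least $q/2$.

(a) Since $nq\to\infty$, with probability tending to one there are at least $nq/4$ good vertices. On this event the conditional mean of $Z_o$ is at least $\mu\sqrt p\,q/5\asymp\mu p^{1/2-\alpha}\to\infty$.

(b) The rejection region is increasing, so we may assume $\theta^2=2r\log n$ with a fixed $r\in(\rho,1)$. Let $\tau=\min(4r,1)$ and $k=\lceil2\tau\log n\rceil$. Then $m:=m_{\ell_0,k}=n^{1-\tau+o(1)}$. Vertices that are not good still have $Z_v$ stochastically at least $\zeta$. So the excess $\xi=\E N_{\ell_0,k}-m$ satisfies
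$$
\xi\ge\frac{nq}2\Big[\bar\Phi\big(\sqrt k-(1-2h)\theta\big)-\bar\Phi(\sqrt k)\Big]=n^{1-\beta-(\sqrt\tau-\sqrt r)^2+o(1)} .
$$
We claim that $1-\beta-(\sqrt\tau-\sqrt r)^2>(1-\tau)/2$. For $r<1/4$ this says $r>\beta-1/2$, and for $r\ge1/4$ it says $r>(1-b)^2$. In each range it follows from $r>\rho$. Thus $\xi$ exceeds $\max(1,\sqrt m)$ by a power of $n$. Since $\mathrm{Var}\,N_{\ell_0,k}\le m+\xi$ and $J=O(\log^2p)$, Chebyshev's inequality shows that the test rejects with probability tending to one.

(c) For $k=\lceil4\log p\rceil$ we have $m_{\ell,k}\le1/p$. So for large $p$, a single vertex with $Z_v>\sqrt k$ causes rejection. Fix an integer $s$. With probability at least $1-e^{-s/2}$ there is a flip in levels $\ell_0,\dots,\ell_0+s-1$. The first such flip in breadth-first order is at an active vertex $v$, and with conditional probability at least $1-2h$ at least half of $\L_v$ is active. The conditional mean of $Z_v$ is then at least $\theta d^{-s/2}/2$, and its ratio to $\sqrt{\log p}$ tends to infinity. So the miss probability is at most $e^{-s/2}+o(1)$ for every $s$.\qed

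\end{document}
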